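# Moderate deviations and Cramér asymptotics at Hopf points of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet and Kraaij proved moderate deviation principles for the radius of the dissipative Curie–Weiss model on its critical line and at its tricritical point. We prove a path-space principle for amplitude and phase at Hopf points of every order. It holds for general density-dependent Markov processes in any dimension, throughout the critical window, and for either sign of the nonlinearity. For invariant laws we find the moderate deviation rate function. We also determine the probabilities themselves up to a factor $1+o(1)$, in a range that is optimal for this class of processes.

## 1. Known results and what is new

In the dissipative Curie–Weiss model [DFR, CK], each of $n$ spins $\sigma_i$ flips at rate $\Gamma(-\sigma_i\zeta)>0$. Here $d\zeta=-\kappa\zeta\,dt+\beta\,dm$, where $m$ is the magnetization and $\beta,\kappa>0$. The mean-field equation has a Hopf point when $\kappa=2\beta\Gamma'(0)-2\Gamma(0)$.

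The best previous results known to me are the following.

* Collet and Kraaij [CK, Theorems 2.7 and 2.8] prove path-space moderate deviations for the squared radius in this model. They treat Hopf points of order $k=1$ (critical) and $k=2$ (tricritical), with fixed parameters and a nonpositive Lyapunov coefficient. They remark that the reasoning can be repeated at the next order.
* Dai Pra and Tovazzi [DT] prove weak convergence of the radius for two spin models. Aleandri and Dai Pra [AD] do so for small-noise diffusions in any dimension. Both take $k=1$, exactly critical parameters and a nonzero rescaled initial point. Removing the last restriction is left open in [DT, Remark 2.1].
* Cramér-type theorems, with relative error $o(1)$, are known for the reversible critical Curie–Weiss model, whose invariant law is explicit [CP, SZZ]. Near Hopf points, formal expansions of the invariant law appear in the physics literature, for example in [FL].

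The new results are these.

1. **Theorem 1** is a path-space principle for all orders, all dimensions, all unfoldings in the critical window and both signs. It includes the phase. It contains both critical theorems of [CK], and it removes the restriction on the initial point in [DT, AD].
2. **Theorem 2** gives moderate deviations for invariant laws and a local Cramér theorem. It assumes neither reversibility nor ellipticity.
3. **Theorem 3** computes all constants for the dissipative Curie–Weiss model.

For example, take $\Gamma=1+\tanh$ and the critical value $\beta=1+\kappa/2$. Then any invariant laws $\pi_n$ satisfy
$$
\frac{\pi_n\Big(\sqrt{\tfrac n{8\beta}}\Big[\frac{(\beta m-\zeta)^2}{\beta-1}+\zeta^2\Big]>y\Big)}{\mathbb P(|N(0,1)|>y)}\longrightarrow1
\quad\text{uniformly for }0\le y\le o(n^{1/6}).\tag{1.1}
$$

The proofs use Poincaré normal forms and the perturbed test functions of [PSV], which [CK] also uses. The stationary argument is in the spirit of Stein's method, as in [SZZ].

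## 2. Results

### Setting

Let $X_n$ be a non-explosive càdlàg Markov process on a closed subset of $\mathbb R^d$, solving the martingale problem for
$$
\mathcal A_nf=F_n\cdot\nabla f+\frac1{2n}a_n^c:\nabla^2f+n\int\Big[f\big(x+\tfrac yn\big)-f(x)-\tfrac yn\cdot\nabla f(x)\Big]\mathcal K_n(x,dy).
$$
The kernels $\mathcal K_n$ are supported in a fixed ball. Put $a_n=a_n^c+\int yy^{\mathsf T}\mathcal K_n(\cdot,dy)$. We assume that $F_n$ and $a_n$ extend to $\mathbb R^d$ and are locally bounded, uniformly in $n$. Fix an integer $k\ge1$ and assume:

**(H)** Near $0$, $F_n\to F$ in $C^{2k+2}$ and $a_n\to a$ in $C^2$. Also $F_n(0)=0$. The matrix $A=DF(0)$ has simple eigenvalues $\pm i\omega$ with $\omega>0$, and its other eigenvalues have negative real part. A fixed complex row vector $\ell$ with $\ell A=i\omega\ell$ satisfies $\sigma^2:=\frac12\ell a(0)\ell^*>0$.

Let $A_n=DF_n(0)$. Choose $\ell_n\to\ell$ and $\lambda_n\to i\omega$ with $\ell_nA_n=\lambda_n\ell_n$. Put $\sigma_n^2=\frac12\ell_na_n(0)\ell_n^*$.

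Lemma 1 below constructs a complex polynomial $\Psi_n(x)=\ell_nx+O(|x|^2)$ and real polynomials $p_n,q_n$ of degree at most $k$ such that
$$
F_n\cdot\nabla\Psi_n=(p_n+iq_n)(|\Psi_n|^2)\,\Psi_n+O(|x|^{2k+2}).\tag{2.1}
$$
Let $b=b_n\to\infty$, and suppose that $s=s_n:=n/b^{2k+2}\ge1$. The critical window is defined by:

**(W)** The polynomials $P_n(r):=b^{2k}p_n(r/b^2)$ converge coefficientwise to a polynomial $P$.

If $F_n=F$, then (W) says that the first $k-1$ Lyapunov coefficients vanish. We assume (H) and (W) throughout. All large deviation principles (LDPs) are at speed $s_n$.

### Paths

Define
$$
\xi_n(t)=bX_n(b^{2k}t),\qquad R_n(t)=|\ell\xi_n(t)|^2,\qquad z_n(t)=b\Psi_n(X_n(b^{2k}t)).
$$
Remove the fast, amplitude-dependent rotation by setting
$$
Z_n=e^{-i\varphi_n}z_n,\qquad \varphi_n(t)=\arg z_n(0)+b^{2k}\int_0^tq_n(|z_n(u)|^2/b^2)\,du,
$$
with $\arg0=0$. Paths are on $[0,T]$, with the Skorokhod topology.

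**Theorem 1.**

(a) Let $s_n\to\infty$. Suppose $\xi_n(0)$ is exponentially tight and $R_n(0)$ satisfies an LDP with good rate function $I_0$. For absolutely continuous $\gamma:[0,T]\to\mathbb C$ with $\gamma(0)\in[0,\infty)$, put
$$
I(\gamma)=I_0(\gamma(0)^2)+\frac1{2\sigma^2}\int_0^T\big|\dot\gamma-P(|\gamma|^2)\gamma\big|^2dt,
$$
and put $I=\infty$ otherwise. Then $Z_n$ satisfies the large deviation lower bound for all open sets, and the upper bound for all uniformly bounded closed sets, with rate $I$. The same holds for $R_n$ with rate $\varrho\mapsto I(\sqrt\varrho)$. If $P$ is bounded above on $[0,\infty)$, both are full LDPs with good rate functions.

(b) Let $s_n=1$ and let $P$ be bounded above on $[0,\infty)$. Suppose $\xi_n(0)$ is tight and $R_n(0)\Rightarrow R_0$. Then $(Z_n,R_n)\Rightarrow(Z,|Z|^2)$, where
$$
dZ=P(|Z|^2)Z\,dt+\sigma\,dB,\qquad Z(0)=\sqrt{R_0},
$$
and $B$ is a standard planar Brownian motion independent of $R_0$.

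If $P$ is unbounded above, paths of finite cost can explode. This is the reason for the restriction to bounded closed sets in (a).

### Invariant laws

For invariant laws we also assume:

**(S)** The $F_n$ are bounded in $C^{2k+3}$ near $0$. The coefficient of $r^k$ in $P$ is negative. The $\pi_n$ are invariant laws of $X_n$, and for each $\varepsilon>0$ there is $c>0$ with $\pi_n(|x|>\varepsilon)\le e^{-cn}$ for large $n$.

Define $V_n$ and $V$ on $[0,\infty)$ by
$$
V_n'=-P_n/\sigma_n^2,\qquad V'=-P/\sigma^2,\qquad \min V_n=\min V=0.
$$
These potentials may have several wells. Let $\nu_n$ be the probability measure on $[0,\infty)$ with density proportional to $e^{-s_nV_n}$.

**Theorem 2.** Assume (S).

(a) If $s_n\to\infty$, then $\xi=b_nx$ under $\pi_n$ satisfies an LDP. The rate is $V(|\ell\xi|^2)$ on the centre plane of $A$, and $\infty$ off that plane.

(b) If $s_n=o(b_n^2)$, then for all fixed $L_0,\eta>0$,
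$$
\frac{\pi_n(b_n^2|\Psi_n|^2\in J)}{\nu_n(J)}\longrightarrow1
$$
uniformly over intervals $J\subset[0,\infty)$, bounded or not, with $\inf J\le L_0$ and length at least $\eta/s_n$.

**The condition $s_n=o(b_n^2)$ is optimal for this class.** Consider the planar diffusion
$$
dX=(i-|X|^{2k}-|X|^{2k+2})X\,dt+n^{-1/2}dB.
$$
Here $\Psi_n(x)=x_1+ix_2$. The invariant density of $r=b^2|X|^2$ is proportional to $\exp\{-sV(r)-sb^{-2}r^{k+2}/(k+2)\}$. If $s/b^2\to c>0$, the ratio for $J=[1,\infty)$ tends to $e^{-c/(k+2)}\ne1$.

### The dissipative Curie–Weiss model

Use the coordinates
$$
x_1=\frac{\beta m-\zeta}{\sqrt{\kappa\Gamma(0)/2}},\qquad x_2=\frac\zeta{\Gamma(0)},
$$
which agree with those of [CK] on the critical line. Put $K_0=\beta\Gamma'(0)-\Gamma(0)-\kappa/2$ and
$$
K_j=\Gamma(0)^{2j}\big[\beta\Gamma^{(2j+1)}(0)-(2j+1)\Gamma^{(2j)}(0)\big],\qquad j\ge1.
$$
The data $\beta,\kappa,\Gamma$ may depend on $n$. We assume they converge to positive limits, with $\Gamma$ converging locally in $C^{2k+2}$.

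**Theorem 3.** Suppose $b_n^{2(k-j)}K_j\to c_j\in\mathbb R$ for $0\le j\le k$.

(a) (H) and (W) hold with $\ell x=x_2+ix_1$. In terms of the limiting data,
$$
\sigma^2=\frac{2\beta^2}{\Gamma(0)},\qquad P(r)=\sum_{j=0}^k\frac{c_j\,r^j}{4^j\,j!\,(j+1)!}.
$$

(b) Suppose also that $c_k<0$, that $\Gamma$ is bounded in $C^{2k+3}$ near $0$, and that the origin is globally asymptotically stable for $F$. Then invariant laws exist, and every choice of them satisfies (S). Global stability holds if the limiting data satisfy
$$
\beta(\Gamma(u)-\Gamma(-u))<u\,(\Gamma(u)+\Gamma(-u)+\kappa)\quad\text{for all }u>0.\tag{2.2}
$$

(c) In case (b), suppose the data do not depend on $n$, so that $K_0=\dots=K_{k-1}=0>K_k$. Put
$$
d_k=\frac{|K_k|\,\Gamma(0)}{2\beta^2\,4^k\,((k+1)!)^2},
$$
and let $\mathcal G$ be a Gamma variable with shape $1/(k+1)$ and scale $1$. Then for every $t_n=o(n^{1/(k+2)})$,
$$
\sup_{0\le t\le t_n}\left|\frac{\pi_n\big(nd_k(x_1^2+x_2^2)^{k+1}>t\big)}{\mathbb P(\mathcal G>t)}-1\right|\longrightarrow0.
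$$

**Comparison with [CK].** The radial Lagrangian in Theorem 1 is $(\dot\varrho-2\varrho P(\varrho))^2/(8\sigma^2\varrho)$. For fixed data, $2\varrho P(\varrho)$ equals $K_1\varrho^2/4$ when $k=1$ and $K_2\varrho^3/96$ when $k=2$. These are the drifts in the two Hamiltonians of [CK].

**Examples.** Each of the following satisfies (2.2).

* $\Gamma=1+\tanh$ and $\beta=1+\kappa/2$. Here $k=1$ and $d_1=1/(16\beta)$, which gives (1.1).
* $\Gamma=\exp$, $\beta=3$, $\kappa=4$. Here $k=2$ and $d_2=1/5184$. Condition (2.2) follows by comparing power series.
* $\Gamma(u)=1+u(1+u^{2k})^{-1/(2k)}$ and $\beta=1+\kappa/2$. This realizes any prescribed order $k$.

## 3. Normal form and Lyapunov functions

Constants $c,C>0$ do not depend on $n$, and $n$ is always large.

**Lemma 1.** There are $\Psi_n,p_n,q_n$ with convergent coefficients that satisfy (2.1) and $p_n(0)+iq_n(0)=\lambda_n$. Under (S), the remainder in (2.1) is $O(|x|^{2k+3})$.

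*Proof.* Write $\Psi_n=\ell_nx+\sum_{e=2}^{2k+2}\psi_e$, with $\psi_e$ homogeneous of degree $e$. Write $(p_n+iq_n)(u)=\lambda_n+\sum_{j=1}^k\lambda_{n,j}u^j$. Let $T_n=(A_nx)\cdot\nabla-\lambda_n$. Matching the Taylor terms of degree $e$ gives
$$
T_n\psi_e-\mathbf 1_{\{e=2j+1\}}\lambda_{n,j}(\ell_nx)|\ell_nx|^{2j}=\text{terms already determined}.
$$

Let $T_\infty=\lim T_n$. Triangularizing $A$ shows that the eigenvalues of $T_\infty$ in degree $e$ are the sums of $e$ eigenvalues of $A$, minus $i\omega$. Such an expression vanishes only if $e=2j+1$ and the sum consists of $j+1$ copies of $i\omega$ and $j$ copies of $-i\omega$.

So $T_\infty$ is invertible for even $e$. For $e=2j+1$, zero is an algebraically simple eigenvalue, with eigenvector $(\ell x)|\ell x|^{2j}$. In that case we require $\psi_e\in\operatorname{Ran}T_\infty$. In both cases the left side is a linear map of the unknowns that converges to an isomorphism. Induction on $e$ and Taylor's theorem finish the proof. ∎

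### Scaled notation

Put
$$
\xi=bx,\quad \delta=b^{-2k},\quad \mathcal L=b^{2k}\mathcal A_n,\quad v(\xi)=b^{2k+1}F_n(\xi/b),\quad z(\xi)=b\Psi_n(\xi/b),\quad r=|z|^2.
$$
The jumps of $\xi$ are $O(b/n)$, and $b/n=\delta/(sb)=o(1/s)$. A subscript $*$ denotes a supremum over a neighbourhood whose radius is of the order of one jump. Taylor's theorem gives, for bounded $x$,
$$
\begin{aligned}
\mathcal Lf&=v\cdot\nabla f+O(s^{-1}|\nabla^2f|_*),\\
\mathcal Lf&=v\cdot\nabla f+\tfrac1{2s}a_n:\nabla^2f+O(s^{-2}b^{-3}|\nabla^3f|_*).
\end{aligned}\tag{3.1}
$$
On bounded sets of $\xi$ we have $z=\ell_n\xi+O(1/b)$ in $C^3$, and
$$
v\cdot\nabla z=\big(P_n(r)+i\delta^{-1}q_n(r/b^2)\big)z+O(b^{-1}).\tag{3.2}
$$
Under (S), the error in (3.2) is $O(b^{-2})$.

We will also use Bernstein's inequality. If a real martingale starts at $0$, has jumps at most $j$ in modulus and has predictable bracket at most $w$, then its modulus ever exceeds $\varepsilon$ with probability at most $2e^{-\varepsilon^2/(2w+2j\varepsilon)}$.

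### Lyapunov functions

Let $\Pi_n$ be the spectral projection of $A_n$ for the eigenvalues other than $\lambda_n,\bar\lambda_n$. Define
$$
Y(x)=\int_0^\infty|e^{tA_n}\Pi_nx|^2dt,\qquad D=Y-|\Psi_n|^2,\qquad U=Y^{k+1}+|\Psi_n|^{2k+2}.
$$

**Lemma 2.** There is $\varepsilon_0>0$ such that, for every sufficiently small $\theta>0$,
$$
\mathcal A_ne^{\theta nD}\le C-e^{\theta nD}\quad\text{on }\{|x|\le\varepsilon_0\}.\tag{3.3}
$$
Under (S), we have for all $t\ge0$
$$
\pi_n(|\xi|\ge t)\le e^{s(C-ct^{2k+2})}+e^{-cn},\tag{3.4}
$$
and for every $L$ there is $L'$ such that
$$
\pi_n(r\le L,\ |\xi|\ge L')\le Ce^{-csb^{2k}}.\tag{3.5}
$$

*Proof.* In this proof derivatives are in $x$. Near $0$ we have $Y+|\Psi_n|^2\asymp|x|^2$, and
$$
\begin{aligned}
F_n\cdot\nabla Y&\le-|\Pi_nx|^2+C|\Pi_nx||x|^2\le-cY+C|x|^4,\\
F_n\cdot\nabla|\Psi_n|^2&=2|\Psi_n|^2p_n(|\Psi_n|^2)+O(|x|^{2k+3}).
\end{aligned}
$$
For $G\in\{D,U\}$ and $\theta\le1$, the first line of (3.1) gives
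$$
e^{-\theta nG}\mathcal A_ne^{\theta nG}\le\theta nF_n\cdot\nabla G+C\theta^2n|\nabla G|_*^2+C\theta|\nabla^2G|_*.\tag{3.6}
$$

Take $G=D$. We have $p_n(0)\to0$ and $|\nabla D|\le C|x|$. For small $\varepsilon_0$ and $\theta$, the right side of (3.6) is therefore at most
$$
\theta n\big[-cY+\tfrac c2(Y+|\Psi_n|^2)\big]+C=-\tfrac c2\theta nD+C.
$$
This proves (3.3), because $e^u(C+1-cu/2)$ is bounded above.

Now assume (S). Then $p_n(u)\le C\delta-cu^k$ for $u\ge0$. By Young's inequality, for small $\varepsilon_0$,
$$
\begin{aligned}
F_n\cdot\nabla U&\le-c(Y^{k+1}+|\Psi_n|^{4k+2})+C\delta|x|^{2k+2}+C|x|^{4k+3}\\
&\le-c'|x|^{4k+2}+C\delta|x|^{2k+2}.
\end{aligned}
$$
Also $|\nabla U|\le C|x|^{2k+1}$, $|\nabla^2U|\le C|x|^{2k}$ and $nU\asymp s|\xi|^{2k+2}$. Since $s\ge1$, (3.6) gives, for small $\theta$,
$$
\mathcal Le^{\theta nU}\le\theta s(C-c|\xi|^{4k+2})e^{\theta nU}\le\theta s(e^{Cs}-e^{\theta nU}).
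$$

Let $\chi$ be a smooth cutoff, equal to $1$ on $\{|x|\le\varepsilon_0/2\}$ and supported in $\{|x|<\varepsilon_0\}$. Stationarity gives $\int\mathcal A_n(\chi e^{\theta nG})\,d\pi_n=0$. The region $|x|>\varepsilon_0/3$ contributes $O(ne^{C\theta n-cn})$, with $C,c$ independent of $\theta$. This is exponentially small for small $\theta$. Hence
$$
\int_{|x|\le\varepsilon_0/3}e^{\theta nD}d\pi_n\le C,\qquad \int_{|x|\le\varepsilon_0/3}e^{\theta nU}d\pi_n\le e^{Cs}.
$$
Markov's inequality gives (3.4). It also gives (3.5), since $b^2D\ge c|\xi|^2-2r$ on this ball and $n/b^2=sb^{2k}$. ∎

## 4. Proof of Theorem 1

The next lemma is a version of the moderate deviation principle for martingales; compare [De].

**Lemma 3.** Let $s\to\infty$. Let $N_n$ be planar martingales on $[0,T]$, started at $0$, with continuous predictable brackets. Suppose that for deterministic $\varepsilon_n\to0$,
$$
s|\Delta N_n|\le\varepsilon_n,\qquad \sup_{t\le T}\big|s\langle N_n\rangle_t-\sigma^2t\,\mathrm{Id}\big|\le\varepsilon_n .
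$$
Then $N_n$ satisfies the LDP with Schilder's rate function $(2\sigma^2)^{-1}\int_0^T|\dot w|^2dt$.

*Proof.* Let $\theta$ be a deterministic step function. By the jump bound, the exponential compensator of $s\int\theta\cdot dN_n$ is
$$
\tfrac12s^2(1+O(\varepsilon_n))\int\theta^{\mathsf T}d\langle N_n\rangle\,\theta .
$$
This is bounded, and so is its analogue for $2\theta$. The associated exponential local martingale is therefore bounded in $L^2$ and has mean one. Thus
$$
s^{-1}\log\mathbb E\,e^{s\int\theta\cdot dN_n}\to\tfrac12\sigma^2\int|\theta|^2 .
$$
The Gärtner–Ellis theorem gives the Gaussian finite-dimensional LDPs.

Doob's inequality for the same exponential martingales gives
$$
\limsup_n s^{-1}\log\mathbb P\Big(\sup_{t\le u\le t+h}|N_n(u)-N_n(t)|>\varepsilon\Big)\le-c\varepsilon^2/h .
$$
So the modulus of continuity is exponentially controlled. Together with the finite-dimensional LDPs, this yields the path LDP, whose rate is the supremum of the finite-dimensional rates [FK, Chapter 4]. That supremum is Schilder's functional. ∎

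**Step 1: localization.** Fix $M\ge1$. For $M_1>M$ let $\tau=\inf\{t:|\xi_n(t)|\ge M_1\}$, and put
$$
\mathcal B_n=\{|\xi_n(0)|\le M,\ \tau\le T,\ |\ell\xi_n(\tau)|\le M+2\}.
$$
On $\mathcal B_n$, the value of $b^2D$ is at most $CM^2$ at time $0$. It is at least $cM_1^2-2(M+3)^2$ at time $\tau$. Choose $M_1$ so that the second bound exceeds the first by $1$. Optional stopping and (3.3) give
$$
\mathbb P(\mathcal B_n)\le(1+CTb^{2k})e^{-\theta sb^{2k}}.
$$
This is $o(e^{-Ks})$ for every $K$.

**Step 2: the noise becomes isotropic.** By (3.1), (3.2) and (W), for $t\le\tau\wedge T$,
$$
Z_n(t)=Z_n(0)+\int_0^tP(|Z_n|^2)Z_n\,du+N_n(t)+o(1).\tag{4.1}
$$
Here $N_n$ is the integral of $e^{-i\varphi_n}$ against the martingale part of $z_n$. In Steps 2 and 3, every $o(1)$ is bounded by a deterministic null sequence.

The jumps of $N_n$ are $O(b/n)=o(1/s)$. Before time $\tau$,
$$
s\,d\langle N_n,\bar N_n\rangle=(2\sigma^2+o(1))\,dt,\qquad s\,d\langle N_n,N_n\rangle=\big(e^{-2i\varphi_n}\ell a(0)\ell^{\mathsf T}+o(1)\big)dt .
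$$
Since $\delta\dot\varphi_n=\omega+o(1)$, we have
$$
\int_0^te^{-2i\varphi_n}du=\frac\delta\omega\int_0^te^{-2i\varphi_n}\dot\varphi_n\,du+o(1)=o(1).
$$
Continue $N_n$ after $\tau$ using the increments of $\sigma s^{-1/2}B$, with $B$ an independent Brownian motion. The resulting martingale satisfies the jump and bracket bounds of Lemma 3.

These bounds persist after conditioning on any initial event of positive probability. In case (a), Lemma 3 therefore gives large deviation bounds on product sets for the exponentially tight pair $(\sqrt{R_n(0)},N_n)$. So the pair satisfies an LDP whose rate is the sum of the two rates.

**Step 3: comparison.** Put $M_2=(|\ell|(M_1+1)+M+2)^2$. Let $Z_n^M$ solve
$$
Z_n^M(t)=\sqrt{R_n(0)}+\int_0^tP(|Z_n^M|^2\wedge M_2)\,Z_n^M\,du+N_n(t).
$$
The drift is globally Lipschitz, so $Z_n^M$ is a continuous function of $(\sqrt{R_n(0)},N_n)$. In case (a) it satisfies an LDP with a good rate function $I^M$. This rate equals $I$ on paths bounded by $M+2$.

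On $\{|\xi_n(0)|\le M\}$, Gronwall's inequality and (4.1) give
$$
\sup_{t\le\tau\wedge T}\Big(|Z_n-Z_n^M|+\big||Z_n|-\sqrt{R_n}\big|\Big)=o(1).\tag{4.2}
$$
Consequently, on $\{|\xi_n(0)|\le M\}\setminus\mathcal B_n$, if one of $|Z_n|$, $|Z_n^M|$, $\sqrt{R_n}$ stays below $M+1$ on $[0,T]$, then $\tau>T$. In that case (4.2) holds on all of $[0,T]$.

The exponential cost of $\{|\xi_n(0)|>M\}$ tends to infinity with $M$. Letting $M\to\infty$ thus transfers from $Z_n^M$ to $Z_n$ the upper bound for bounded closed sets and the lower bound for small balls.

The same argument transfers these bounds from $|Z_n^M|^2$ to $R_n$. The contracted rate is $I(\sqrt\varrho)$, because almost everywhere
$$
\Big|\tfrac d{dt}|\gamma|-P(|\gamma|^2)|\gamma|\Big|\le\big|\dot\gamma-P(|\gamma|^2)\gamma\big|,
$$
with equality for nonnegative real paths.

If $P$ is bounded above, Gronwall's inequality for $|\gamma|$ bounds each level set of $I^M$ independently of $M$. Hence $I$ is good, and the cost of $\{\sup|Z_n^M|\ge M\}$ tends to infinity with $M$. This gives the full LDPs and proves (a).

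For (b), replace Lemma 3 by the martingale central limit theorem [EK, Theorem 7.1.4]: martingales with uniformly vanishing jumps and bracket tending to $\sigma^2t\,\mathrm{Id}$ converge to $\sigma B$. Conditioning on initial events gives independence from $R_0$. Thus $Z_n^M$ converges to the solution of the truncated equation. The untruncated equation does not explode, since $P$ is bounded above. Use (4.2) and let $M\to\infty$. ∎

## 5. A stationary identity

Assume (S). Given a level $L_1$, choose $L_2$ so that (3.5) holds with $L=L_1+1$ and $L'=L_2$. Write
$$
\mathbb E^\circ[\,\cdot\,]=\int_{|\xi|\le L_2}\cdot\ d\pi_n .
$$
All estimates in this section are uniform on the ball $|\xi|\le L_2+3$.

Suppose a function $\phi$ on this ball has $C^2$ norm at most $e^{Cs}$ and vanishes where $r\ge L_1+\frac12$. Then
$$
\mathbb E^\circ[\mathcal L\phi]=o(e^{-Ks})\quad\text{for every }K.\tag{5.1}
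$$
To see this, multiply $\phi$ by a cutoff equal to $1$ for $|\xi|\le L_2+1$ and to $0$ for $|\xi|\ge L_2+2$. On $\{|\xi|>L_2\}$, the generator of the product is $O(b^{2k}e^{Cs})$, and it vanishes unless $r\le L_1+1$. Stationarity and (3.5) then give (5.1).

The radial noise depends on the angle and on the stable coordinates. The next lemma modifies the radius so that, in the leading term, this dependence cancels up to order $b^{-2}$. Put $\alpha_0=\bar\ell_na_n(0)\bar\ell_n^{\mathsf T}$ and $\omega_n=\operatorname{Im}\lambda_n$.

**Lemma 4.** Let $f=f_n$ be smooth on $[0,\infty)$, with $f$ and each of its derivatives locally bounded uniformly in $n$. There is a function $\rho(\xi)$, bounded in $C^3$, such that
$$
\rho=r(1+O(\delta)),\qquad \nabla\rho=O(|z|),\qquad v\cdot\nabla\rho=O(|z|),\tag{5.2}
$$
and such that, whenever $g'=e^{sf}H$ with $H$ smooth,
$$
\begin{aligned}
se^{-sf}\mathcal L[g(\rho)]={}&2s\rho(P_n+\sigma_n^2f')H+2\sigma_n^2(H+\rho H')+\operatorname{Re}(\alpha_0z^2)H'\\
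&+O\Big(\frac{s\sqrt\rho\,|H|}{b^2}+\frac{|H|+\rho|H'|}b+\frac{(s|H|+|H'|+|H''|/s)_*}{b^3}\Big).
\end{aligned}\tag{5.3}
$$
All functions of one variable in (5.3) are evaluated at $\rho$.

*Proof.* Write $[\phi,\psi]=\nabla\phi^{\mathsf T}a_n(\xi/b)\nabla\psi$. Taylor expansion gives
$$
[z,\bar z]=2\sigma_n^2+b^{-1}\alpha_1\xi+O(b^{-2}),\qquad [\bar z,\bar z]=\alpha_0+b^{-1}\alpha_2\xi+O(b^{-2}),
$$
where $\alpha_1$ is a bounded real row vector and $\alpha_2$ is a bounded complex one. Since $[r,r]=2r[z,\bar z]+2\operatorname{Re}(z^2[\bar z,\bar z])$, we get
$$
[r,r]=4\sigma_n^2r+\Xi+O(rb^{-2}),\qquad \Xi=\frac{2r\,\alpha_1\xi}b+2\operatorname{Re}\Big(z^2\Big(\alpha_0+\frac{\alpha_2\xi}b\Big)\Big).
$$

By (H), the matrices $A_n$ and $A_n+2i\omega_n$ have bounded inverses. Define
$$
Q=\frac{2r\,\alpha_1A_n^{-1}\xi}b+2\operatorname{Re}\Big(z^2\Big(\frac{\alpha_0}{2i\omega_n}+\frac{\alpha_2(A_n+2i\omega_n)^{-1}\xi}b\Big)\Big).
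$$
From (3.2) and $\delta\le b^{-2}$ we have
$$
\delta\,v\cdot\nabla z=i\omega_nz+O(b^{-2}),\qquad v\cdot\nabla r=2rP_n(r)+O(|z|b^{-2}).\tag{5.4}
$$
Also $\delta v=A_n\xi+O(1/b)$. It follows that
$$
\delta\,v\cdot\nabla Q=\Xi+O(|z|b^{-2}).
$$

Set $\rho=r-\frac12\delta f'(r)Q$. Since $Q=O(r)$ and $\nabla Q=O(|z|)$, we obtain (5.2) and
$$
\begin{aligned}
v\cdot\nabla\rho&=2rP_n(r)-\tfrac12f'(r)\,\Xi+O(|z|b^{-2}),\\
[\rho,\rho]&=4\sigma_n^2r+\Xi+O(rb^{-2}),\\
\tfrac12a_n:\nabla^2\rho&=2\sigma_n^2+O(1/b).
\end{aligned}
$$
The first two lines give
$$
\begin{aligned}
v\cdot\nabla\rho+\tfrac12f'(\rho)[\rho,\rho]&=2\rho(P_n+\sigma_n^2f')(\rho)+O(\sqrt\rho\,b^{-2}),\\
\tfrac12[\rho,\rho]&=2\sigma_n^2\rho+\operatorname{Re}(\alpha_0z^2)+O(\rho/b).
\end{aligned}
$$

Now apply the second line of (3.1) to $g(\rho)$ and multiply by $se^{-sf}$. The main terms are
$$
sH\big(v\cdot\nabla\rho+\tfrac12f'[\rho,\rho]\big)+\tfrac12H\,a_n:\nabla^2\rho+\tfrac12H'[\rho,\rho].
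$$
For the remainder, use $|\nabla^3[g(\rho)]|\le Ce^{sf}(s^2|H|+s|H'|+|H''|)$. The factor $e^{sf(\rho)}$ changes by a bounded ratio over one jump. This proves (5.3). ∎

## 6. Proof of Theorem 2

### Part (a)

By (3.4), $\xi$ is exponentially tight. So every subsequence has a further subsequence along which $\xi$ satisfies an LDP with some good rate function $\tilde I$. It suffices to identify $\tilde I$.

The variables $r$ and $|\ell\xi|^2$ are exponentially equivalent. Both therefore have the rate
$$
I_0(u)=\inf\{\tilde I(\xi):|\ell\xi|^2=u\}.
$$

**Claim.** Suppose $f$ is smooth, $u_0>0$, $I_0(u_0)<\infty$, and $I_0-f$ has a local minimum at $u_0$. Then $f'(u_0)=V'(u_0)$.

To prove this, take $L_1=u_0+2$. Subtract a large multiple of $(u-u_0)^4$ from $f$, so that $u_0$ is the only minimizer of $I_0-f$ on $[0,L_1+1]$. Let $H$ be a fixed smooth function, equal to $1$ near $u_0$ and to $0$ on $[u_0+1,\infty)$. Put $g(u)=-\int_u^\infty e^{sf}H$. By (5.1) and (5.3), for every $K$,
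$$
\mathbb E^\circ\Big[e^{sf(\rho)}\big\{2\sigma^2\rho\,(f'-V')(\rho)H(\rho)+o(1)\big\};\ \rho\le L_1\Big]=o(e^{-Ks}).
$$
Consider the measure $\mathbb E^\circ[e^{sf(\rho)};\rho\in\cdot\,]$ on $[0,L_1]$. By the LDP, (3.5) and (5.2), it has mass at least $e^{-Cs}$, and after normalization it concentrates at $u_0$. The claim follows.

Let $W=I_0-V$. This function is lower semicontinuous and locally bounded below. Suppose $W(u_1)<W(u_2)$ for some $u_1>0$ and $u_2\ge0$.

* If $u_1<u_2$, minimize $W(u)-\varepsilon\log u$ over $(0,u_2]$.
* If $u_1>u_2$, minimize $W(u)-\varepsilon\log(u_1+1-u)$ over $[u_2,u_1+1)$.

For small $\varepsilon>0$, the minimum is finite and is attained at an interior point. This contradicts the claim, because the logarithmic term has nonzero derivative there. So $W$ is constant on $(0,\infty)$, with value at least $W(0)$.

Apply Theorem 1(a) to the stationary process, with $T=1$ and the path $\gamma(t)=t\sqrt u$. Since $R_n(1)$ has the same law as $R_n(0)$, we get $I_0(u)\le I_0(0)+O(u)$ as $u\downarrow0$. Thus $W$ is constant on $[0,\infty)$. As $\min I_0=\min V=0$, we conclude that $I_0=V$.

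Finally, for fixed $t>0$, the variables $bX_n(t)$ and $e^{tA}bX_n(0)$ are exponentially equivalent. Indeed, on bounded sets the drift $bF_n(\xi/b)$ tends to $A\xi$. By Bernstein's inequality, the stopped martingale part exceeds $\varepsilon$ with probability at most $Ce^{-cn/b^2}$, and $n/b^2\gg s$. Gronwall's inequality gives the equivalence.

Stationarity now implies $\tilde I\circ e^{tA}=\tilde I$. If $\tilde I(\xi)<\infty$, the backward orbit of $\xi$ lies in a compact level set, so $\xi$ lies in the centre plane. On that plane the orbits are the level sets of $|\ell\xi|$. This identifies $\tilde I$. ∎

### Part (b)

By (3.4), we may fix $L\ge L_0+1$ with $\pi_n(r\le L)\ge\frac12$. Apply Section 5 with $L_1=L+5$ and $f=V_n$. For this choice, the first term on the right of (5.3) vanishes. Define
$$
\mu(\cdot)=\mathbb E^\circ[e^{sV_n(\rho)};\rho\in\cdot\,],\qquad \Lambda(u)=\sup_{0\le t\le u}s\,\mu([t,t+1/s]),
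$$
and
$$
\varepsilon_n=\frac s{b^2}+\frac{\log(2+s)}b\longrightarrow0.
$$
We will show that, on scale $1/s$, the measure $\mu$ is asymptotically a multiple of Lebesgue measure.

Call a smooth probability density $\psi$ on $[0,\infty)$ *admissible* if it is supported in an interval of length $3/s$ and satisfies $|\psi^{(i)}|\le C_0s^{i+1}$ for $0\le i\le3$. It need not vanish at $0$. The estimates below are uniform over admissible densities, for each fixed $C_0$.

**Step 1: comparing two densities.** Let $\psi_1,\psi_2$ be admissible and supported in $[0,u]$, where $u\le L_1$. We show that
$$
\Big|\int(\psi_1-\psi_2)\,d\mu\Big|\le C\varepsilon_n\Lambda(u)+o(1).\tag{6.1}
$$

Put $h(t)=\int_0^t(\psi_1-\psi_2)$ and $H(t)=h(t)/t$. Then $H$ is smooth, it vanishes on $[u,\infty)$, and $H+tH'=\psi_1-\psi_2$. Let $\mathcal S$ be the $1/s$-neighbourhood of the two supports, and set
$$
w(t)=\frac1{t+1/s},\qquad \tilde w=w+s\mathbf 1_{\mathcal S}.
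$$
Then
$$
|H|_*\le Cw,\qquad |H^{(i+1)}|_*\le Cs^iw\tilde w\quad(i=0,1,2).\tag{6.2}
$$
For $t\le1/s$, this follows from $H(t)=\int_0^1h'(yt)\,dy$. For $t\ge1/s$, it follows from Leibniz's rule and $|h|\le1$. We also use
$$
tw\le1,\qquad \sqrt t\,w\le\sqrt s\le b,\qquad w\le\tilde w\le2s.
$$

Define
$$
\mathcal E(t)=(sb^{-2}\sqrt t+b^{-1})\,\tilde w(t)\,\mathbf 1_{\{t\le u+1/s\}},\qquad g(t)=-\int_t^\infty e^{sV_n}H,\qquad G=e^{sV_n}H'.
$$
By (5.3) and (6.2),
$$
s\mathcal L[g(\rho)]=2\sigma_n^2e^{sV_n}(\psi_1-\psi_2)+\operatorname{Re}(\alpha_0z^2)G+O(e^{sV_n}\mathcal E).\tag{6.3}
$$

To remove the middle term, use the test function $z^2G(\rho)$. By (3.1), (5.2) and (5.4),
$$
\delta\mathcal L[z^2G(\rho)]-2i\omega_nz^2G=O\Big(\frac{\sqrt\rho\,|G|}{b^2}+\delta\rho^{3/2}|G'|+\frac\delta s\big(|G|+\rho|G'|+\rho^2|G''|\big)_*\Big).
$$
By (6.2), $|G^{(i)}|_*\le Cs^iw\tilde we^{sV_n}$ for $i\le2$. The right side vanishes for $\rho>u+1/s$. Elsewhere it is at most
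$$
C\tilde we^{sV_n}\big(\sqrt s\,b^{-2}+\delta s\sqrt\rho+\delta+\delta s\rho\big).
$$
Since $\rho$ is bounded and $\delta\le b^{-2}$, this gives
$$
\delta\mathcal L[z^2G(\rho)]=2i\omega_nz^2G+O(e^{sV_n}\mathcal E).\tag{6.4}
$$

Apply (5.1) to (6.3) and (6.4). We obtain
$$
\Big|\int(\psi_1-\psi_2)\,d\mu\Big|\le C\int\mathcal E\,d\mu+o(1).
$$
Cover $[0,u+1/s]$ by the intervals $[j/s,(j+1)/s]$ with $0\le j\le su$, together with $[u,u+1/s]$. Each has $\mu$-mass at most $\Lambda(u)/s$, and only boundedly many meet $\mathcal S$. Hence
$$
\int\mathcal E\,d\mu\le C\Lambda(u)\Big[\frac s{b^2}+\frac1b+\sum_{1\le j\le Cs}\frac{sb^{-2}\sqrt{j/s}+b^{-1}}j\Big]\le C\varepsilon_n\Lambda(u).
$$
This proves (6.1).

**Step 2: bounding $\Lambda$.** Fix an admissible $\psi_0$ supported in $[0,1/s]$, and put $\mu_0=\int\psi_0\,d\mu$.

For each $t\le u$ there is an admissible $\psi$ supported in $[0,u+2/s]$ with $s\mathbf 1_{[t,t+1/s]}\le3\psi$. So (6.1) gives
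$$
\Lambda(u)\le3\mu_0+C\varepsilon_n\Lambda(u+2/s)+o(1)\qquad\text{whenever }u+2/s\le L_1 .
$$
Iterate this $\lceil s\rceil$ times, starting at $u=L+1$. The argument stays at most $L+5=L_1$, and trivially $\Lambda(L_1)\le se^{Cs}$. Therefore
$$
\Lambda(L+1)\le4\mu_0+o(1)+(C\varepsilon_n)^{\lceil s\rceil}se^{Cs}=4\mu_0+o(1).
$$

On the other hand, $V_n\ge0$ gives
$$
(L+2)\Lambda(L+1)\ge\mu([0,L+1])\ge\tfrac12-o(1).
$$
Hence $\mu_0\ge c$ and $\Lambda(L+1)\le C\mu_0$. By (6.1),
$$
\int\psi\,d\mu=(1+o(1))\mu_0\tag{6.5}
$$
uniformly over admissible $\psi$ supported in $[0,L+1]$.

**Step 3: intervals.** We may assume $\eta\le\frac12$. Let $J\subset[0,L]$ have length between $\eta/s$ and $1/s$. Fix $0<\eta'<\eta/4$.

On $\{|\xi|\le L_2\}$ we have $|r-\rho|=O(\delta)=o(1/s)$. So there are smooth functions $0\le\chi_\pm\le1$ such that, on this ball,
$$
\chi_-(\rho)\le\mathbf 1_J(r)\le\chi_+(\rho).
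$$
We can take them to differ from $\mathbf 1_J$ only within $\eta'/s$ of the endpoints of $J$, and to satisfy $|\chi_\pm^{(i)}|\le C(\eta')s^i$ for $i\le3$.

After normalization, $\chi_\pm e^{-sV_n}$ are admissible, with $C_0$ independent of $n$ and $J$. Thus (6.5) gives
$$
\mathbb E^\circ[\chi_\pm(\rho)]=(1+o(1))\,\mu_0\int_0^\infty\chi_\pm e^{-sV_n}=\big(1+o(1)+O(\eta'/\eta)\big)\,\mu_0\int_Je^{-sV_n}.
$$
We have $\mu_0\int_Je^{-sV_n}\ge e^{-Cs}$, so by (3.5) the event $\{r\in J,\ |\xi|>L_2\}$ is negligible in comparison. Let $n\to\infty$ and then $\eta'\to0$. We obtain
$$
\pi_n(r\in J)=(1+o(1))\,\mu_0\int_Je^{-sV_n}.
$$

By subdivision, this holds uniformly for all intervals $J\subset[0,L]$ of length at least $\eta/s$, including $[0,L]$ itself. For all such $J$,
$$
\frac{\pi_n(r\in J)}{\nu_n(J)}=(1+o(1))\,\frac{\pi_n(r\le L)}{\nu_n([0,L])}.\tag{6.6}
$$

Finally, every interval $J$ in the theorem satisfies $\nu_n(J)\ge e^{-Cs}$, with $C$ independent of $L$. Given any $K$, both $\pi_n(r>L)$ and $\nu_n((L,\infty))$ are at most $e^{-Ks}$ once $L$ and $n$ are large. This follows from (3.4) and the growth of $V_n$. Apply (6.6) to $J\cap[0,L]$, and let $n\to\infty$ and then $L\to\infty$. ∎

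## 7. Proof of Theorem 3

**Part (a).** The pair $(m,\zeta)$ jumps by $\pm\frac2n(1,\beta)$ at rate $\frac n2(1\mp m)\Gamma(\pm\zeta)$. Put $\Gamma_0=\Gamma(0)$ and $\Omega=\sqrt{2\kappa\Gamma_0}$. In the coordinates $(x_1,x_2)$, the drift is
$$
F_n(x)=\big(\Omega x_2,\ -\Omega x_1S(x_2)+G(x_2)\big),
$$
where, with $\zeta=\Gamma_0u$,
$$
S(u)=\frac{\Gamma(\zeta)+\Gamma(-\zeta)}{2\Gamma_0},\qquad G(u)=\frac{\beta(\Gamma(\zeta)-\Gamma(-\zeta))-\zeta(\Gamma(\zeta)+\Gamma(-\zeta)+\kappa)}{\Gamma_0}.
$$
Taylor expansion gives
$$
G(u)=\sum_{j=0}^k\frac{2K_j\,u^{2j+1}}{(2j+1)!}+O(|u|^{2k+2}).
$$
Only $x_2$ jumps, by $\pm2\beta/(n\Gamma_0)$, and the total jump rate at the origin is $n\Gamma_0$. Since $K_0\to0$, (H) holds with the stated $\ell$ and $\sigma^2$.

To find $P$, we use the Liénard energy, as in [CK, Appendix B]:
$$
W(x)=x_1^2+2\int_0^{x_2}\frac{u\,du}{S(u)},\qquad F_n\cdot\nabla W=\frac{2x_2G(x_2)}{S(x_2)}.\tag{7.1}
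$$
Put $W_b(\xi)=b^2W(\xi/b)$. Then $W_b\to|\xi|^2$ locally in $C^1$. Moreover, locally uniformly,
$$
v\cdot\nabla W_b\to\sum_{j=0}^k\frac{4c_j\,\xi_2^{2j+2}}{(2j+1)!}.
$$

For large $n$, $z=\sqrt r\,e^{i\vartheta}$ is a coordinate on any fixed ball. Formula (3.2) does not use (W), and it gives
$$
v\cdot\nabla W_b=2rP_n(r)\,\partial_rW_b+\delta^{-1}q_n(r/b^2)\,\partial_\vartheta W_b+O(1/b).
$$
Fix $r>0$ and average over $\vartheta$. The second term averages to exactly zero. Also $\partial_rW_b\to1$ and $\xi_2\to\sqrt r\cos\vartheta$. Hence
$$
2rP_n(r)\to\sum_{j=0}^k\frac{4c_j}{(2j+1)!}\binom{2j+2}{j+1}\frac{r^{j+1}}{4^{j+1}}=2r\sum_{j=0}^k\frac{c_j\,r^j}{4^j\,j!\,(j+1)!}.
$$
For polynomials of degree at most $k$, pointwise convergence implies coefficientwise convergence. This proves (W) and the formula for $P$.

**Part (b).** The variable $y=\beta m-\zeta$ does not jump, and $\dot y=\kappa(\beta m-y)$. So the compact set $\{|m|\le1,\ |y|\le\beta\}$ is invariant, and it supports every invariant law. The process is Feller on this set, so invariant laws exist.

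Given $\varepsilon>0$, global asymptotic stability provides a time $t_0$ at which the flow of $F$ has carried all these sets into $\{|x|<\varepsilon/2\}$. On $[0,t_0]$, the martingale part of $X_n$ has jumps and bracket of order $1/n$. By the inequalities of Bernstein and Gronwall,
$$
\mathbb P_x(|X_n(t_0)|>\varepsilon)\le e^{-cn}
$$
uniformly over $x$ in the support of $\pi_n$. Stationarity gives (S).

Now suppose (2.2) holds. Then $uG(u)<0$ for $u\ne0$. By (7.1), $W$ is nonincreasing along the flow of $F$, so the origin is stable.

All forward orbits are bounded, because $\dot m$ has the sign of $-m$ when $|m|\ge1$, and $\dot y=\kappa(\beta m-y)$. The only complete orbit contained in $\{x_2=0\}$ is the origin. LaSalle's invariance principle gives global attraction.

**Part (c).** We may assume $t_n\ge1$. Choose $s=t_n$ and $b=(n/s)^{1/(2k+2)}$. Then $s=o(b^2)$ is equivalent to $t_n=o(n^{1/(k+2)})$.

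The data are fixed, so we take $\ell_n=\ell$, and then $V_n(r)=d_kr^{k+1}$. The event in (c) is
$$
\{|\xi|^2>u\},\qquad u=\big(t/(sd_k)\big)^{1/(k+1)}.
$$
The threshold $u$ stays bounded, and $\nu_n((u,\infty))=\mathbb P(\mathcal G>t)\ge e^{-Cs}$.

Since $F$ is odd, the construction in Lemma 1 produces no quadratic term in $\Psi_n$. On any fixed ball, therefore,
$$
r=|\xi|^2+O(b^{-2})=|\xi|^2+o(1/s).
$$
Shifting $u$ by $o(1/s)$ changes $\nu_n((u,\infty))$ by a factor $1+o(1)$. By (3.4), the complement of a sufficiently large ball has probability at most $e^{-Ks}$, with $K$ as large as we wish. Theorem 2(b) now gives the result. ∎
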